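\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}(2,\Z)}
\newcommand{\GL}{\mathrm{GL}(2,\Z)}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{Vector Reachability in $\SL$ by Cutting Peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most reachability questions for matrix semigroups are undecidable. An exception was found by Potapov and Semukhin: for finitely generated subsemigroups of $\SL$, one can decide both vector reachability and reachability by fractional linear transformations.

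This paper gives a short proof of their theorem from first principles. We factor the generators into matrices with entries in $\{-1,0,1\}$ and observe that, where the length of the moving vector has a peak, the two adjacent factors multiply to a matrix of the same kind. Once these shortcuts are allowed, it suffices to search the smallest disc about the origin that contains the source and the target. The proof uses no normal form or presentation of the group, and it never solves the equation $M\vc x=\vc y$. It also covers $\GL$, regular constraints, membership and scalar reachability.
\end{abstract}

\section{Introduction}

Questions about products of matrices were among the first natural problems to be proved undecidable \cite{Markov}, and undecidability already occurs for $3\times3$ integer matrices \cite{Paterson}. For a semigroup given by finitely many $2\times 2$ integer matrices, two basic questions are the following.

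\begin{itemize}
\item \textbf{Vector reachability:} does some matrix of the semigroup send a given integer vector to another given integer vector?
\item \textbf{Reachability by fractional linear transformations:} does some matrix of the semigroup, acting by $x\mapsto\frac{ax+b}{cx+d}$, send a given rational number to another given rational number?
\end{itemize}

Potapov and Semukhin proved that both are decidable when the generators lie in $\SL$ \cite[Theorem~14]{PS16}; see also the journal version \cite{PS19}. Some restriction on the determinants is needed. According to a recent preprint of Quartz, Shevchenko, De Sterck and Liu \cite{QSDL}, the second problem is undecidable for a fixed family of matrices of determinant $\pm p$, where $p$ is a prime.

The proof in \cite{PS16} has two halves. The first uses linear congruences and the Smith normal form to show that, for $\vc x\ne\vc 0$, the solution set of $M\vc x=\vc y$ is empty or of the form $\{BT^tC: t\in\Z\}$, where $T=\mat1101$. The second decides whether this set meets the semigroup. It encodes both sets by automata over two generators of $\SL$, saturates the automata under the defining relations while tracking signs, and intersects them. Its correctness depends on the uniqueness of reduced words.

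The shortest earlier route that we know has the same two halves. The first becomes the standard remark that the solution set is a coset of a cyclic stabiliser. The second becomes an appeal to the theorem that the rational subsets of a finitely generated virtually free group form an effective Boolean algebra \cite{Benois,Sen,Silva}; see \cite{DPS} for an account. This is brief to state, but the work lies in that theorem and in the virtual freeness of $\SL$. The direct treatment of regular subsets of $\GL$ in \cite{COSW} also rests on unique canonical words. Jaax and Kiefer \cite{JK} keep the first half and replace the second by an appeal to the NP algorithm of \cite{BHP}.

This paper removes the first half altogether and replaces the group theory of the second by one observation about three vectors with sum zero (Lemma~\ref{lem:peak}). There are no cosets, reduced words, signs or intersections of languages. The complete proof is in Section~\ref{sec:main}, takes about a page, and relies on no outside result.

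Several ingredients are borrowed. Saturating a finite graph with shortcuts goes back to Benois \cite{Benois}, and constructions of this kind are applied to matrices in \cite{CK,PS16,DPS}. Removing peaks from a sequence of moves is Whitehead's method for automorphisms of free groups \cite{Whitehead}. Lemma~\ref{lem:factor} is the classical Lagrange--Gauss reduction, and the passage from fractions to vectors is that of \cite{PS16}. Our contribution is to combine saturation with peak reduction on the vectors themselves, through Lemma~\ref{lem:peak}. We have not seen this argument elsewhere. We claim no new decidability result.

\section{Preliminaries}

We write $\GL$ for the group of $2\times2$ integer matrices of determinant $\pm1$, and $\SL$ for its subgroup of determinant $1$. We work in $\GL$, since this costs nothing. As in \cite{PS16}, the semigroup $\langle M_1,\dots,M_n\rangle$ consists of all products of the $M_i$, including the empty product. The Euclidean length of a row or column vector $\vc v$ is $\|\vc v\|$. A matrix $M=\mat abcd$ in $\GL$ acts on $\Q\cup\{\infty\}$ by $f_M(x)=\frac{ax+b}{cx+d}$, with the usual conventions for $\infty=\frac10$.

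\begin{definition}
Both of the following problems take matrices $M_1,\dots,M_n$ as part of the input. The \emph{vector reachability problem} asks, for $\vc x,\vc y\in\Z^2$, whether $M\vc x=\vc y$ for some $M\in\langle M_1,\dots,M_n\rangle$. The \emph{reachability problem by fractional linear transformations} asks, for $x,y\in\Q$, whether $f_M(x)=y$ for some such $M$.
\end{definition}

\begin{definition}
A matrix is \emph{small} if it lies in $\GL$ and all its entries are in $\{-1,0,1\}$.
\end{definition}

There are fewer than $3^4$ small matrices. The inverse of a small matrix is small, because $\mat abcd^{-1}=\pm\mat d{-b}{-c}a$.

\begin{definition}
A \emph{labelled graph} consists of a finite set of vertices and a set of edges $p\xrightarrow{A}q$ whose labels $A$ are small matrices. Loops and parallel edges with different labels are allowed. A \emph{run} is a sequence $(q_0,\vc v_0),\dots,(q_m,\vc v_m)$, where $m\ge0$ and $\vc v_i\in\Z^2$, such that for $i=1,\dots,m$ there is an edge $q_{i-1}\xrightarrow{A_i}q_i$ with $\vc v_i=A_i\vc v_{i-1}$.

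The graph is \emph{saturated} if, whenever $p\xrightarrow{A}q\xrightarrow{B}r$ are edges and $BA$ is small, the \emph{shortcut} $p\xrightarrow{BA}r$ is also an edge.
\end{definition}

The plan is as follows. Lemma~\ref{lem:factor} turns the semigroup into a labelled graph, which we saturate. By Lemma~\ref{lem:peak}, a shortcut is then available at every peak of a run. So a run with the fewest steps stays in a known disc (Proposition~\ref{prop:disc}), and a finite search decides whether there is one (Theorem~\ref{thm:main}).

\section{Main results}\label{sec:main}

We start with a form of Euclid's algorithm. Let $\sigma(M)$ be the sum of the squares of the entries of $M$.

\begin{lemma}\label{lem:factor}
Given $M\in\GL$, one can compute a factorisation of $M$ into at least one and at most $\sigma(M)$ small matrices.
\end{lemma}

\begin{proof}
Name the rows of $M$ as $\vc r$ and $\vc s$ so that $\|\vc r\|\ge\|\vc s\|$. We have
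\[
\|\vc r\|^2\|\vc s\|^2=(\vc r\cdot\vc s)^2+(\det M)^2=(\vc r\cdot\vc s)^2+1 .
\]
If $\vc r\cdot\vc s=0$, then both rows have length $1$ and $M$ is small. Otherwise $\|\vc s\|^4\le(\vc r\cdot\vc s)^2+1<4(\vc r\cdot\vc s)^2$. Thus $\|\vc s\|^2<2|\vc r\cdot\vc s|$, which says that one of $\vc r\pm\vc s$ is shorter than $\vc r$. Putting it in place of $\vc r$ gives a matrix $EM$, where $E$ is a small elementary matrix and $\sigma(EM)<\sigma(M)$. Write $M=E^{-1}(EM)$ and use induction on $\sigma(M)$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:peak}
Let $A$ and $B$ be small matrices and let $\vc v\in\Z^2$. If $\|A^{-1}\vc v\|<\|\vc v\|$ and $\|B\vc v\|\le\|\vc v\|$, then $BA$ is small.
\end{lemma}

\begin{proof}
Let $\vc v=(a,b)^\top$. If $ab=0$, then the coordinates of the nonzero vector $A^{-1}\vc v$ are integer multiples of $\|\vc v\|$, so it cannot be shorter than $\vc v$. Hence $ab\ne0$. Let $\varepsilon=\pm1$ be the sign of $ab$.

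Since $|a+\varepsilon b|=|a|+|b|>\|\vc v\|$, neither of the small matrices $A^{-1}$ and $B$ has a row $\pm(1,\varepsilon)$. So each of their rows is, up to sign, one of
\[
(-1,0),\qquad(0,\varepsilon),\qquad(1,-\varepsilon).
\]
These three vectors sum to zero, and the rows of $A^{-1}$, being independent, are two different ones up to sign. Therefore each row of $B$ is a combination of the rows of $A^{-1}$ with coefficients in $\{-1,0,1\}$. As $B=(BA)A^{-1}$, these coefficients are the entries of $BA$.
\end{proof}

\begin{proposition}\label{prop:disc}
If a saturated graph has a run from $(p,\vc x)$ to $(q,\vc y)$, then it has one in which every vector has length at most $\max(\|\vc x\|,\|\vc y\|)$.
\end{proposition}

\begin{proof}
Take a run $(q_0,\vc v_0),\dots,(q_m,\vc v_m)$ from $(p,\vc x)$ to $(q,\vc y)$ with $m$ least, and let $\vc v_i$ be its first vector of maximal length. If $i=0$ or $i=m$, we are done. Otherwise there are edges $q_{i-1}\xrightarrow{A}q_i\xrightarrow{B}q_{i+1}$ with $\vc v_{i-1}=A^{-1}\vc v_i$ and $\vc v_{i+1}=B\vc v_i$. By the choice of $i$ we have $\|\vc v_{i-1}\|<\|\vc v_i\|$ and $\|\vc v_{i+1}\|\le\|\vc v_i\|$, so $BA$ is small by Lemma~\ref{lem:peak}. Hence $q_{i-1}\xrightarrow{BA}q_{i+1}$ is an edge. Deleting $(q_i,\vc v_i)$ now leaves a run with fewer steps, a contradiction.
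\end{proof}

\begin{theorem}\label{thm:main}
Vector reachability and reachability by fractional linear transformations are decidable for generators in $\GL$, and in particular for generators in $\SL$.
\end{theorem}

\begin{proof}
Given $M_1,\dots,M_n$ and $\vc x,\vc y\in\Z^2$, proceed in three steps.

\begin{enumerate}
\item \emph{Factor.} Start with a single vertex $o$. For each $j$, write $M_j=A_k\cdots A_1$ by Lemma~\ref{lem:factor}, and attach a cycle from $o$ to $o$ with new inner vertices and with labels $A_1,\dots,A_k$ in this order. The paths from $o$ to $o$ are the concatenations of these cycles. So the instance is positive if and only if there is a run from $(o,\vc x)$ to $(o,\vc y)$.

\item \emph{Saturate.} Add missing shortcuts one at a time until none is left. This stops, because the vertex set is fixed and there are finitely many small matrices. It does not change the answer, because a step along a new edge can be replaced by two steps along older edges.

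\item \emph{Search.} By Proposition~\ref{prop:disc}, only pairs $(q,\vc v)$ with $\|\vc v\|\le\max(\|\vc x\|,\|\vc y\|)$ are needed. These pairs and the steps between them form a finite directed graph. Test whether it has a path from $(o,\vc x)$ to $(o,\vc y)$.
\end{enumerate}

For the second problem, write $x=x_1/x_2$ and $y=y_1/y_2$ in lowest terms, and put $\vc x=(x_1,x_2)^\top$ and $\vc y=(y_1,y_2)^\top$. Then $f_M(x)$ is the ratio of the coordinates of $M\vc x$. They are coprime, since a common divisor also divides both coordinates of $M^{-1}(M\vc x)=\vc x$. Hence $f_M(x)=y$ if and only if $M\vc x=\pm\vc y$, and two calls to the algorithm above decide the problem.
\end{proof}

The labelled graph has $N\le1+\sum_j\sigma(M_j)$ vertices and fewer than $81N^2$ edges, and a disc of radius $\rho$ about the origin contains at most $(2\rho+1)^2$ integer points. So the algorithm takes polynomial time for unary input and exponential time for binary input. This matches the EXPTIME bound of \cite{PS16}. It does not recover the NP bounds that come from compressed words \cite{BHP,JK}.

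\section{Geometric interpretation and extensions}\label{sec:ext}

Nothing in this section is needed for Theorem~\ref{thm:main}.

Figure~\ref{fig:peak} illustrates Lemma~\ref{lem:peak}. A small matrix has eight possible rows. At a peak two of them are excluded, and the other six form a hexagon in which each vertex is the sum of its two neighbours. In Conway's terminology \cite{Conway}, alternate vertices of this hexagon form a superbase of $\Z^2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=0pt,minimum size=4pt}]
\begin{scope}[yshift=0.5cm,scale=1.15]
\draw[->,gray] (-1.6,0)--(1.6,0);
\draw[->,gray] (0,-1.6)--(0,1.6);
\draw[thick] (1,0)--(0,1)--(-1,1)--(-1,0)--(0,-1)--(1,-1)--cycle;
\foreach \x/\y in {1/0,0/1,-1/1,-1/0,0/-1,1/-1}{\node[dot] at (\x,\y) {};}
\node at (1,1) {$\times$};
\node at (-1,-1) {$\times$};
\end{scope}
\begin{scope}[xshift=4.5cm]
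\draw[->,gray] (-0.5,0)--(4,0);
\draw[->,gray] (0,-1.35)--(0,2.4);
\node[dot,label=left:$\vc u$] (u) at (1,2) {};
\node[dot,label=right:$\vc v$] (v) at (3,2) {};
\node[dot,label=right:$\vc w$] (w) at (3,-1) {};
\draw[->,thick] (u)--node[above]{$A$}(v);
\draw[->,thick] (v)--node[right]{$B$}(w);
\draw[->,thick,dashed] (u)--node[left]{$BA$}(w);
\end{scope}
\end{tikzpicture}
\caption{Left: the rows available at a peak with $ab>0$. Right: the peak $\vc v=(3,2)^\top$ between $A=\mat1101$ and $B=\mat10{-1}1$ is cut off by $BA=\mat11{-1}0$.}
\label{fig:peak}
\end{figure}

Saturation cannot be omitted. Take the generators $T^3$ and $T^{-2}$, with $\vc x=(0,1)^\top$ and $\vc y=(1,1)^\top$. Either generator moves $\vc x$ out of the disc of radius $\|\vc y\|$. However, saturation contracts the closed path labelled $T,T,T,T^{-1},T^{-1}$ to a loop labelled $T$, which takes $\vc x$ to $\vc y$ in one step.

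The same algorithm gives several other known results. The first was proved for $\SL$ in \cite[Proposition~15]{PS16}. Taking $L$ to be the set of nonempty words, it also covers semigroups without the empty product.

\begin{proposition}\label{prop:reg}
Both problems remain decidable in $\GL$ if the input includes a regular language $L\subseteq\{1,\dots,n\}^*$ and only products $M_{i_1}\cdots M_{i_k}$ with $i_1\dots i_k\in L$ are allowed.
\end{proposition}

\begin{proof}
Take a finite automaton for $L$ and reverse its transitions, since the rightmost matrix acts first. Replace each transition with letter $j$ by a path that carries the factors of $M_j$, as in Step~1. We need a run from $(p,\vc x)$ to $(q,\vc y)$, where $p$ is a final state and $q$ an initial state of the original automaton. Steps~2 and~3 decide this for each such pair. The reduction from fractions to vectors is unchanged.
\end{proof}

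Next we recover the decidability of membership, due to Choffrut and Karhum\"aki \cite{CK}. It is the case $X=I$ of the following statement.

\begin{proposition}
Given $M_1,\dots,M_n\in\GL$ and integer $2\times k$ matrices $X$ and $Y$, one can decide whether $MX=Y$ for some $M\in\langle M_1,\dots,M_n\rangle$.
\end{proposition}

\begin{proof}
Let runs carry integer $2\times k$ matrices $V$ in place of vectors, and let $\|V\|$ be the greatest length of a column of $V$. If $\|A^{-1}V\|<\|V\|$ and $\|BV\|\le\|V\|$ for small $A$ and $B$, then a longest column of $V$ satisfies the hypotheses of Lemma~\ref{lem:peak}, so $BA$ is small. Hence the proof of Proposition~\ref{prop:disc} and Steps~1--3 apply word for word.
\end{proof}

Finally we treat scalar reachability, which was solved in a special case in \cite{PS16} and in general in \cite{PS19}.

\begin{proposition}
Given $M_1,\dots,M_n\in\GL$, vectors $\vc x,\vc z\in\Z^2$ and $\lambda\in\Z$, one can decide whether $\vc z^\top M\vc x=\lambda$ for some $M\in\langle M_1,\dots,M_n\rangle$.
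\end{proposition}

\begin{proof}
The case $\vc z=\vc 0$ is trivial. Otherwise divide $\vc z$ and $\lambda$ by the greatest common divisor of the coordinates of $\vc z$, answering no if it does not divide $\lambda$. By B\'ezout's identity we can then compute $C\in\SL$ with bottom row $\vc z^\top$. The equation says that $CM\vc x=(t,\lambda)^\top$ for some $t\in\Z$.

If $\lambda=0$, then $\vc x$ is $t$ times the first column of $(CM)^{-1}$, so $|t|\le\|\vc x\|$. If $\lambda\ne0$, then a power of $T$ reduces $t$ modulo $\lambda$. Since $T$ never changes the second coordinate, in both cases the equation holds if and only if
\[
T^jCM\vc x=(s,\lambda)^\top\quad\text{for some } j,s\in\Z\text{ with }|s|\le|\lambda|+\|\vc x\|.
\]
The products $T^jCM$ are described by the regular expression $\{T,T^{-1}\}^*\,C\,\{M_1,\dots,M_n\}^*$. Apply Proposition~\ref{prop:reg} to each of the finitely many values of $s$.
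\end{proof}

\end{document}
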